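\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak c}
\newcommand{\hC}{\widehat C}
\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ecal}{\mathcal E}
\newcommand{\fcal}{\mathcal F}
\newcommand{\hcal}{\mathcal H}
\newcommand{\ical}{\mathcal I}
\newcommand{\kcal}{\mathcal K}
\newcommand{\pcal}{\mathcal P}
\newcommand{\rcal}{\mathcal R}
\newcommand{\coh}[1]{\mathcal C_{#1}}
\newcommand{\rest}{{\restriction}}
\newcommand{\subs}{\subseteq}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\HP}{HP}
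\DeclareMathOperator{\IP}{IP}

\title[Cohen reals without $\omega$-inaccessibility]
{Combinatorial principles and Cohen reals without $\omega$-inaccessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that the principles
$C^s(\kappa)$, $\hC^s(\kappa)$ and $F^s(\kappa)$ hold after adding
$\lambda$ Cohen reals if $\kappa$ is regular and $\omega$-inaccessible in
the ground model. We show that, for every regular uncountable $\kappa$,
the principle $C^s(\kappa)$ holds in a Cohen extension if and only if it
holds in the ground model. The same is true of $\hC^s(\kappa)$ unless there
is an inner model with a measurable cardinal, and one measurable cardinal
suffices to force a counterexample. For $F^s(\kappa)$ with
$2^\omega<\kappa\le\lambda^\omega$, the assumption of
$\omega$-inaccessibility is necessary.

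We also answer a question of these authors: $\hC^s(\kappa)$ implies
$C^s(\kappa)$, while the converse may fail for $\kappa=\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorics of $\pcal(\omega)$ in the Cohen model is captured
by three statements about $\kappa\times\omega$ matrices of subsets of
$\omega$. These are the principles $C^s(\kappa)$, $\hC^s(\kappa)$ and
$F^s(\kappa)$ of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}. By the main
result of that paper (Theorems 3.9 and 3.10), all three hold in every Cohen
extension of $V$ if, in $V$, the cardinal $\kappa$ is regular and
\emph{$\omega$-inaccessible}, that is, $\mu^\omega<\kappa$ for all
$\mu<\kappa$. This hypothesis excludes all $\kappa\le\cc=2^\omega$. It also
excludes $\aleph_{\omega+1}$, whatever the ground model is.

Later work went in two directions. Brendle and Fuchino \cite{BF}
strengthened the conclusion. They studied principles $\HP(\kappa)$ and
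$\IP(\kappa,\nu)$, and showed for instance that $\IP(\omega_2,\omega_1)$
holds in Cohen extensions of models of CH. In the other direction,
$C^s(\kappa)$ was derived from principles about elementary submodels. By an
argument of Shelah, the weak Freese--Nation property of $\pcal(\omega)$ gives
$C^s(\kappa)$ for all regular $\kappa>\omega_1$ (see \cite[Section 1]{BF}).
That property holds in Cohen extensions of $L$ \cite{FS}, but, modulo large
cardinals, it can fail in a Cohen extension of a model of GCH \cite{FGSS}.
Golshani and Shelah \cite[Theorem 4.3]{GS} state that Cohen forcing gives a
principle $\mathrm{Princ}(\kappa)$, and hence $C^s(\kappa)$, for every
regular $\kappa>\cc^V$. Their proof, in the arXiv version, uses countably
closed elementary submodels $N$ with $|N|<\kappa$ and
$N\cap\kappa\in\kappa$. No such $N$ exists for $\kappa=\aleph_{\omega+1}$,
so we shall not rely on that theorem.

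Here we remove the hypothesis on $\kappa$ where this is possible, and show
where it is not. For $C^s(\kappa)$ the answer is complete: \emph{adding Cohen
reals never changes its truth value} (Theorem \ref{tm:main}). As the
principle is trivially true when $\kappa>\cc$, this includes the earlier
statements about $C^s(\kappa)$ in Cohen models. Above the continuum our
argument applies to all c.c.c.\ finite support products of posets of size at
most $\cc$, however many isomorphism types occur among the factors.

The principle $\hC^s(\kappa)$ behaves in the same way, except possibly when
$\mu<\kappa\le2^\mu$ for a singular strong limit $\mu$ of countable
cofinality. The existence of an actual exception is \emph{equiconsistent
with a measurable cardinal} (Theorems \ref{tm:hat} and \ref{tm:prikry}). For
$\kappa>\cc^V$ the positive result is proved for the stronger principle
$\IP(\kappa,\kappa)$. For $F^s(\kappa)$ we show that the theorem of
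\cite{JSS} is optimal in the range $\kappa>\cc^V$ (Theorem \ref{tm:F}). We
do not know whether Cohen forcing preserves $F^s(\kappa)$ when
$\kappa\le\cc^V$.

It was left open in \cite[Section 2]{JSS} whether either of $C^s(\kappa)$
and $\hC^s(\kappa)$ implies the other. Theorems \ref{tm:implies} and
\ref{tm:separate} settle both directions, without large cardinals.

\section{The principles}\label{sc:principles}

Throughout, $\kappa$ is a regular uncountable cardinal. We write $(S)^k$ for
the set of injective $k$-tuples from $S$. For
$D_0,\dots,D_{k-1}\subs S$ we put
$$(D_0,\dots,D_{k-1})=\{s\in(S)^k: s(i)\in D_i\text{ for all }i<k\}.$$

Each principle of \cite{JSS} has a stationary and a cofinal version. To treat
them together, we let \emph{large} mean either ``stationary in $\kappa$'' or
``cofinal in $\kappa$'', the choice being fixed during any one argument. The
other subsets of $\kappa$ are \emph{small}. They form a $\kappa$-complete
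ideal, and finitely many large sets can always be shrunk to pairwise disjoint
large sets. A c.c.c.\ forcing preserves large sets, and if it forces that
$\dot E$ is small, then it forces $\dot E\subs N$ for some small ground model
set $N$.

\begin{definition}
A \emph{relation} is a subset of $(\kappa)^k$ for some $0<k<\omega$. A
\emph{large box} is a set $(D_0,\dots,D_{k-1})$ with all $D_i$ large. A set
$S\subs\kappa$ is \emph{free} for a family $\rcal$ of relations if no tuple
from $S$ belongs to a member of $\rcal$. We call $\rcal$ \emph{tame} if it has
a large free set or one of its members contains a large box.
\end{definition}

A \emph{matrix} is a family
$\langle A(\alpha,n):\alpha<\kappa,\ n<\omega\rangle$ of subsets of $\omega$.
Of course, any countable set may take the place of $\omega$ in either role.
For a non-empty $t\in\omega^{<\omega}$ and $s\in(\kappa)^{|t|}$ let
$$A(s,t)=\bigcap_{i<|t|}A(s(i),t(i)).$$

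\begin{definition}[\cite{JSS}]\label{df:principles}
Each of the following is asserted for all matrices and all sets $T$ of
non-empty finite sequences from $\omega$, with ``large'' meaning stationary.

$C^s(\kappa)$: the relations $\{s:A(s,t)=\emptyset\}$, $t\in T$, form a tame
family.

$\hC^s(\kappa)$: the relations $\{s:|A(s,t)|=\omega\}$, $t\in T$, form a tame
family.

$F^s(\kappa)$: either
\begin{enumerate}
\item $\{A(s,t):t\in T,\ s\in(S)^{|t|}\}$ is countable for some large $S$, or
\item there are $t\in T$ and a large box such that $A(s,t)\ne A(s',t)$
whenever $s,s'$ lie in the box and differ in every coordinate.
\end{enumerate}
If ``large'' means cofinal, we obtain the weaker principles $C(\kappa)$,
$\hC(\kappa)$ and $F(\kappa)$.
\end{definition}

All these principles hold if $\kappa>\cc$, because then stationarily many rows
of any matrix coincide.

The first two principles have a convenient topological form. Given points
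$x_\alpha\in2^\omega$ for $\alpha<\kappa$, write
$x_s=\langle x_{s(i)}:i<k\rangle$ for $s\in(\kappa)^k$. A set
$H\subs(2^\omega)^k$ \emph{induces} the relation $\{s:x_s\in H\}$. For
$w\in2^{<\omega}$ let $[w]=\{x\in2^\omega:w\subs x\}$.

\begin{lemma}\label{lm:top}
$C^s(\kappa)$ holds if and only if, for every
$\langle x_\alpha:\alpha<\kappa\rangle$, every countable family of $F_\sigma$
sets induces a tame family. $\hC^s(\kappa)$ is equivalent to the same
statement for $G_\delta$ sets. Both assertions also hold for the cofinal
versions.
\end{lemma}

\begin{proof}
The rows of a matrix are points of the Cantor space $\pcal(\omega)^\omega$.
The condition $A(s,t)=\emptyset$ is closed and the condition
$|A(s,t)|=\omega$ is $G_\delta$. This gives the ``if'' parts.

Conversely, in the first assertion we may replace each $F_\sigma$ set by
countably many closed sets with that union. For a closed
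$H\subs(2^\omega)^k$ and $i<k$ let $A(\alpha,(H,i))$ consist of all
$\langle w_0,\dots,w_{k-1}\rangle$ such that $\prod_{j<k}[w_j]$ misses $H$ and
$w_i\subs x_\alpha$. With $t_H=\langle(H,i):i<k\rangle$ we have
$A(s,t_H)=\emptyset$ if and only if $x_s\in H$. Apply the principle to this
matrix and the set of all $t_H$.

If $H=\bigcap_mU_m$, where the $U_m$ are open and decreasing, partition each
$U_m$ into sets of the form $\prod_{j<k}[w_j]$. Let $A(\alpha,(H,i))$ consist
of all $\langle m,w_0,\dots,w_{k-1}\rangle$ such that $\prod_{j<k}[w_j]$ is a
piece of $U_m$ and $w_i\subs x_\alpha$. Then $A(s,t_H)$ has exactly one element
for each $m$ with $x_s\in U_m$. So it is infinite if and only if $x_s\in H$.
\end{proof}

Since closed sets are $G_\delta$, the lemma gives one half of the answer to
the question from \cite{JSS}.

\begin{theorem}\label{tm:implies}
$\hC^s(\kappa)$ implies $C^s(\kappa)$, and $\hC(\kappa)$ implies
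$C(\kappa)$.\qed
\end{theorem}

As $F^s(\kappa)$ implies $\hC^s(\kappa)$ by \cite[Theorem 2.9]{JSS}, the three
principles form a chain. Next we recall the principles of Brendle and Fuchino.
Here \emph{definable} means definable in $\langle H(\omega_1),\in\rangle$ from
a real, and $x[S]=\{x_\alpha:\alpha\in S\}$.

\begin{definition}[\cite{BF}]\label{df:IP}
$\IP(\kappa,\nu)$ says that for every sequence
$\langle x_\alpha:\alpha<\kappa\rangle$ of reals and every definable function
$g$ from the injective finite sequences of reals to the reals, either
\begin{enumerate}
\item there is a stationary $S$ such that, for each $k$, the function $g$ takes
fewer than $\nu$ values on $(x[S])^k$, or
\item there are $k>0$ and stationary $D_0,\dots,D_{k-1}$ such that $g$ takes
distinct values at any two members of $(x[D_0],\dots,x[D_{k-1}])$ which differ
in every coordinate.
\end{enumerate}
$\HP(\kappa)$ says that for every such sequence and every definable set $H$ of
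injective finite sequences of reals, either there is a stationary $S$ with
$(x[S])^k\subs H$ for all $k>0$, or there are $k>0$ and stationary
$D_0,\dots,D_{k-1}$ with $(x[D_0],\dots,x[D_{k-1}])\cap H=\emptyset$.
\end{definition}

\begin{fact}[{\cite[Section 2]{BF}}]\label{ft:BF}
$\IP(\kappa,\kappa)$ implies $\HP(\kappa)$, which implies $\hC^s(\kappa)$.
Moreover, $\IP(\kappa,\omega_1)$ implies $F^s(\kappa)$.
\end{fact}

We close the section with an obstruction to $F(\kappa)$.

\begin{lemma}\label{lm:notF}
Let $\omega\le\mu<\kappa\le\cc$. Suppose that there are distinct functions
$f_\alpha:\omega\to\mu$, $\alpha<\kappa$, such that
$|\{\alpha:\ran f_\alpha\subs Y\}|<\kappa$ for every countable $Y$. Then
$F(\kappa)$ fails.
\end{lemma}

\begin{proof}
Choose distinct $\rho_\xi\in2^\omega$ for $\xi<\mu$. For
$u\in\mu^{\le\omega}$ put
$$B(u)=\{\langle m,\rho_{u(0)}\rest m,\dots,\rho_{u(n-1)}\rest m\rangle:
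n\le m<\omega,\ n\le|u|\}.$$
These are subsets of one countable set. Let $u\wedge v$ denote the longest
common initial segment of $u$ and $v$. If $u(d)\ne v(d)$, then
$\rho_{u(d)}\rest m=\rho_{v(d)}\rest m$ for only finitely many $m$. Hence
$B(u)\cap B(v)$ is the union of $B(u\wedge v)$ and a finite set. Also,
$B(u)\setm B(w)$ is infinite if $w$ is a proper initial segment of $u$. It
follows that $B(u)\mathbin\triangle B(v)$ is infinite whenever $u\ne v$.

Let $A(\alpha,n)=B(f_\alpha)$ and $T=\{\langle0,0\rangle\}$. There are at most
$\mu$ sets $A(s,t)$, so \ref{df:principles}(2) fails. Suppose that $S$
witnesses \ref{df:principles}(1). Then there are only countably many sequences
$f_\alpha\wedge f_\beta$ with $\alpha\ne\beta$ in $S$. Let $Y$ be the countable
set of their entries. For $\kappa$ many $\alpha\in S$, some finite initial
segment $w_\alpha$ of $f_\alpha$ has an entry outside $Y$. By the choice of $Y$
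these $w_\alpha$ are distinct, contradicting $\mu<\kappa$.
\end{proof}

\begin{theorem}\label{tm:notF}
If $\omega=\cf(\mu)<\mu<\cc$, then $F(\mu^+)$ is false.
\end{theorem}

\begin{proof}
By Shelah \cite[Chapter II]{Sh} there are uncountable regular cardinals
$\mu_n<\mu$ and a sequence $\langle f_\alpha:\alpha<\mu^+\rangle$ which is
increasing and cofinal in $\prod_n\mu_n$ modulo finite. If $Y$ is countable,
then all but $\mu$ of the $f_\alpha$ eventually dominate
$n\mapsto\sup(Y\cap\mu_n)$. So Lemma \ref{lm:notF} applies.
\end{proof}

\section{The principles in Cohen extensions}\label{sc:cohen}

Let $\coh I=\Fn(I,2)$ be the poset of finite partial functions from $I$ to $2$,
and let $\lambda$ be an infinite cardinal. Hypotheses on cardinals refer to the
ground model $V$.

Let us first describe the plan. The proof in \cite{JSS} thins out the names of
the rows until they are isomorphic and their supports form a $\Delta$-system.
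If $\kappa\le\cc$, neither step is available. In that case we code each name,
together with its support, by a real, and apply the principle in $V$ to these
codes. If $\kappa>\cc$, we can make the names isomorphic and arrange that the
supports have fewer than $\kappa$ pairwise intersections. This lets us
reproduce on a stationary box all the coincidences between the supports of a
given tuple, which is enough for $C^s(\kappa)$. For $\hC^s(\kappa)$ we must
also prevent new coincidences, and this is where measurable cardinals enter.

We use the following standard consequences of the homogeneity of
$\coh\lambda$ and the product lemma. Here $X,Y\in V$ are subsets of $\lambda$
and $G$ is generic. If $q$ forces a statement about $\coh X$-names, then so
does $q\rest X$. A real definable in $V[G]$ from elements of $V[G\rest X]$ lies
in $V[G\rest X]$. Finally, \cite[Lemma 3.11]{JSS}, applied over
$V[G\rest(X\cap Y)]$, gives
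\begin{equation}\label{eq:meet}
\pcal(\omega)\cap V[G\rest X]\cap V[G\rest Y]\subs V[G\rest(X\cap Y)].
\end{equation}

Whenever injections $f_\alpha:\omega\to\lambda$ are given, we write
$X_\alpha=\ran f_\alpha$ and $X_s=\bigcup_{i<k}X_{s(i)}$ for
$s\in(\kappa)^k$. For
$\sigma=\langle\sigma_0,\dots,\sigma_{k-1}\rangle\in(\coh\omega)^k$ we put
$$\sigma_i^\alpha=\sigma_i\circ f_\alpha^{-1},\qquad
p(s,\sigma)=\bigcup_{i<k}\sigma_i^{s(i)}.$$
The set $p(s,\sigma)$ need not be a function, but every element of $\coh{X_s}$
has this form.

\begin{lemma}\label{lm:box}
Suppose that $p(s,\sigma)$ is a condition for every $s$ in a large box
$(D_0,\dots,D_{k-1})$. Then one of these conditions forces that all the sets
$D_i'=\{\alpha\in D_i:\sigma_i^\alpha\in G\}$ are large.
\end{lemma}

\begin{proof}
There is a small $N\in V$ which is forced to contain each $D_i'$ that is small.
Take $s$ in the box with no entry in $N$. Then $p(s,\sigma)$ forces
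$s(i)\in D_i'\setm N$ for all $i<k$.
\end{proof}

Recall that, by the Hewitt--Marczewski--Pondiczery theorem, for infinite
$\theta$ a finite support product of at most $2^\theta$ many $\sigma$-centered
posets is a union of $\theta$ centered sets.

\begin{lemma}[Descent lemma]\label{lm:down}
Let $P$ be a c.c.c.\ poset which is a union of fewer than $\kappa$ centered
sets. If a family $\rcal\in V$ of relations is tame in a $P$-generic extension,
then it is tame in $V$. The same holds for $P=\coh\lambda$, provided that
$\kappa\le2^\theta$ for some $\theta<\kappa$.
\end{lemma}

\begin{proof}
Let $P=\bigcup_{j<\theta}P_j$, with $\theta<\kappa$ and each $P_j$ centered.
Let $p_0$ force that $\dot D_0,\dots,\dot D_{k-1}$ are large and witness
tameness. That is, either $k=1$ and $\dot D_0$ is forced to be free, or the box
is forced to lie in a specified member of $\rcal$. Put
$$E_{ij}=\{\alpha:\text{some $p\le p_0$ in $P_j$ forces }\alpha\in\dot D_i\},$$
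and let $N$ be the union of the small sets among the $E_{ij}$. As $N$ is small,
there are $p\le p_0$ and $\alpha_i\notin N$ such that $p$ forces
$\alpha_i\in\dot D_i$ for all $i<k$. Fix $j$ with $p\in P_j$. Then every
$E_{ij}$, $i<k$, is large. Since $P_j$ is centered, any finitely many
statements ``$\alpha\in\dot D_i$'' with $\alpha\in E_{ij}$ are forced by a
single extension of $p_0$. Hence the sets $E_{ij}$, $i<k$, witness tameness in
$V$.

For $\coh\lambda$, the witnessing sets lie in $V[G\rest I]$ for some $I\in V$
of size at most $\kappa$, and they are large there. Apply the first part to
$\coh I$.
\end{proof}

\begin{lemma}[Coding lemma]\label{lm:up}
Let $\kappa\le\cc$. If one of $C^s(\kappa)$, $C(\kappa)$, $\hC^s(\kappa)$,
$\hC(\kappa)$ holds in $V$, then it is forced by $\coh\lambda$.
\end{lemma}

\begin{proof}
Otherwise, by homogeneity, there are names for a matrix and a set $T$ which
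the trivial condition forces to be a counterexample. Let $\dot x_\alpha$ name
the point of the Cantor space that codes $T$ together with row $\alpha$. The
relation ``$t\in T$ and $A(s,t)=\emptyset$'' is induced by a closed set coded
in $V$, and ``$t\in T$ and $|A(s,t)|=\omega$'' by a $G_\delta$ set coded in
$V$. So we have in $V$ a countable family $\hcal$ of closed, respectively
$G_\delta$, sets. It suffices to find one condition forcing that $\hcal$
induces a tame family.

Choose injections $f_\alpha:\omega\to\lambda$ such that $\dot x_\alpha$ may be
taken to be a $\coh{X_\alpha}$-name. As $\kappa\le\cc$, there is an injection
$\iota:\bigcup_\alpha X_\alpha\to2^\omega$. Put
$$W_\alpha=\{\langle e,w\rangle\in\coh\omega\times2^{<\omega}:
e\circ f_\alpha^{-1}\Vdash w\subs\dot x_\alpha\},\qquad
y_\alpha=\langle\iota\circ f_\alpha,W_\alpha\rangle.$$
The $y_\alpha$ are points of a Cantor space in $V$. Call a relation open,
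$F_\sigma$ or $G_\delta$ if it is induced by such a set through the
$y_\alpha$. For a $k$-ary $H\in\hcal$ and $\sigma\in(\coh\omega)^k$ let
$$R(H,\sigma)=\{s\in(\kappa)^k:p(s,\sigma)\text{ is a condition forcing }
\dot x_s\in H\}.$$
We compute the complexity of these relations.

The relation $K(\sigma)=\{s:p(s,\sigma)\text{ is a function}\}$ is open,
because it is a finite conjunction of inequalities
$\iota(f_{s(i)}(l))\ne\iota(f_{s(j)}(m))$. For an open $U\subs(2^\omega)^k$
let $O(U,\sigma)$ consist of those $s\in K(\sigma)$ for which there are
$w_0,\dots,w_{k-1}$ with $\langle\sigma_i,w_i\rangle\in W_{s(i)}$ for all $i$
and $\prod_i[w_i]\subs U$. This relation is open as well. In the extension,
$x_s\in U$ if and only if $s\in O(U,\tau)$ for some $\tau$ with
$p(s,\tau)\in G$. Moreover, $\tau$ can be chosen to extend, coordinatewise, any
given $\sigma$ with $p(s,\sigma)\in G$. Hence, if $H$ is the complement of $U$,
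then
$$R(H,\sigma)=K(\sigma)\setm\bigcup_{\tau\supseteq\sigma}O(U,\tau),$$
which is $F_\sigma$. If $H=\bigcap_mU_m$ with $U_m$ open, then
$$R(H,\sigma)=K(\sigma)\cap\bigcap_{m<\omega}\ \bigcap_{\tau\supseteq\sigma}
\Bigl(\bigl((\kappa)^k\setm K(\tau)\bigr)\cup
\bigcup_{\rho\supseteq\tau}O(U_m,\rho)\Bigr),$$
which is $G_\delta$.

By Lemma \ref{lm:top}, the countable family of all $R(H,\sigma)$ is tame in
$V$. Suppose that it has a large free set $S$. If some $q$ forces
$\dot x_s\in H$, then so does $q\rest X_s$, and hence $s\in R(H,\sigma)$ for
some $\sigma$. Thus $S$ is forced to be free for the family induced by $\hcal$.
Suppose instead that $R(H,\sigma)$ contains a large box. Then the condition
given by Lemma \ref{lm:box} forces that $(D_0',\dots,D_{k-1}')$ is a large box
on which $x_s\in H$.
\end{proof}

We now turn to $\kappa>\cc$. The following variant of the usual pressing down
argument replaces the $\Delta$-system theorem.

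\begin{lemma}\label{lm:delta}
Let $\kappa>\cc$ and let $X_\alpha$, $\alpha<\kappa$, be countable sets. There
are a stationary $E\subs\kappa$ and a family $\kcal$ of fewer than $\kappa$
countable sets, closed under subsets and finite unions, such that
$X_\alpha\cap X_\beta\in\kcal$ for all distinct $\alpha,\beta\in E$.
\end{lemma}

\begin{proof}
If $\kappa=\cc^+$, then $\kappa$ is $\omega$-inaccessible. So stationarily many
$X_\alpha$ form a $\Delta$-system (see \cite[Section 3]{JSS}), and we take the
subsets of its kernel.

Let $\kappa>\cc^+$. For any $\alpha$ there are at most $\cc$ sets
$X_\alpha\cap X_\beta$ with $\beta<\alpha$. If $\cf(\alpha)=\cc^+$, all of them
therefore occur with $\beta$ below some $\delta(\alpha)<\alpha$. By Fodor's
lemma $\delta(\alpha)$ has a constant value $\delta$ on a stationary set $E$.
Let $\kcal$ consist of the subsets of finite unions of the sets $X_\beta$,
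$\beta<\delta$.
\end{proof}

The last step of the next proof, in which an empty intersection is traced back
to one of fewer than $\kappa$ boxes, resembles Shelah's derivation of
$C^s(\kappa)$ from $\mathrm{Princ}(\kappa)$; see \cite[Section 3]{GS}.

\begin{theorem}\label{tm:product}
Let $\theta$ be infinite and $\theta^\omega<\kappa$. If $P$ is a c.c.c.\ finite
support product of posets $Q_\xi$, each of size at most $\theta$, then $P$
forces $C^s(\kappa)$.
\end{theorem}

\begin{proof}
We regard conditions as finite functions, hence as subsets of
$Z=\bigcup_\xi(\{\xi\}\times Q_\xi)$. We call $\xi$ the \emph{coordinate} of
$\langle\xi,u\rangle$. If $G$ is generic and $G^*=\bigcup G$, then a condition
is in $G$ if and only if it is a subset of $G^*$.

Let names $\dot A(\alpha,n)$ for a matrix be given. By the c.c.c.\ we can
choose $f_\alpha:\omega\to Z$ such that, for all $n$ and $m$, the conditions
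contained in $\ran f_\alpha$ include a maximal antichain deciding
$m\in\dot A(\alpha,n)$. Let $W_\alpha$ be the set of triples
$\langle n,m,e\rangle$ such that $e\in[\omega]^{<\omega}$ and $f_\alpha[e]$ is a
condition forcing $m\in\dot A(\alpha,n)$. Thus $m\in A(\alpha,n)$ if and only
if $f_\alpha[e]\subs G^*$ for some $e$ with
$\langle n,m,e\rangle\in W_\alpha$.

In this proof let $X_\alpha$ be the set of coordinates of the values of
$f_\alpha$. Take $E$ and $\kcal$ from Lemma \ref{lm:delta}, and shrink $E$ so
that $W_\alpha=W$ for all $\alpha\in E$. Let $\hcal\in V$ be the set of partial
functions from $\omega$ to $Z$ for which the set of coordinates of the values
belongs to $\kcal$. Then $|\hcal|\le|\kcal|\cdot\theta^\omega<\kappa$.

Work in $V[G]$. For $h\in\hcal$ and $N\in\pcal(\omega)\cap V$ put
$$D(h,N)=\{\alpha\in E:h\subs f_\alpha\text{ and }
f_\alpha[N]\cap G^*=\emptyset\}.$$
There are fewer than $\kappa$ such sets. Removing the non-stationary ones from
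$E$ therefore leaves a stationary set $S$. It is enough to show that if
$t\in\omega^k$, $s\in(S)^k$ and $A(s,t)=\emptyset$, then $A(s',t)=\emptyset$
for all $s'$ in some stationary box.

Let $p\in G$ force $\dot A(s,t)=\emptyset$, and let
$Y=\bigcup_{i\ne j}(X_{s(i)}\cap X_{s(j)})\in\kcal$. Let $h_i$ be the
restriction of $f_{s(i)}$ to those $l$ for which the coordinate of
$f_{s(i)}(l)$ is in $Y$. Let $N_i$ be the set of those $l$ for which
$f_{s(i)}(l)=\langle\xi,u\rangle$ with $\xi\in\dom p$ and $u$ incompatible with
$p(\xi)$. The set $D_i=D(h_i,N_i)$ contains $s(i)$, so it is stationary.

Suppose that $s'\in(D_0,\dots,D_{k-1})$ and $m\in A(s',t)$. Choose $e_i$ with
$\langle t(i),m,e_i\rangle\in W$ and $f_{s'(i)}[e_i]\subs G^*$. Then
$e_i\cap N_i=\emptyset$, and $q_i=f_{s(i)}[e_i]$ is a condition forcing
$m\in\dot A(s(i),t(i))$. We check, one coordinate $\xi$ at a time, that
$p,q_0,\dots,q_{k-1}$ have a common extension. If $\xi\in Y$, then all their
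elements with coordinate $\xi$ lie in $G^*$, because $p\in G$ and
$h_i\subs f_{s'(i)}$. If $\xi\notin Y$, then $\xi\in\dom q_i$ for at most one
$i$. If also $\xi\in\dom p$, then $q_i(\xi)$ is compatible with $p(\xi)$,
because $e_i\cap N_i=\emptyset$. The common extension forces
$m\in\dot A(s,t)$, contrary to the choice of $p$.
\end{proof}

\begin{theorem}\label{tm:main}
For every regular uncountable $\kappa$ and every $\lambda$,
$$V^{\coh\lambda}\models C^s(\kappa)\quad\text{if and only if}\quad
V\models C^s(\kappa).$$
The same is true of $C(\kappa)$.
\end{theorem}

\begin{proof}
If $\kappa\le\cc$, use Lemma \ref{lm:up}, and Lemma \ref{lm:down} with
$\theta=\omega$. If $\kappa>\cc$, then $C^s(\kappa)$ holds trivially in $V$,
and it holds in the extension by Theorem \ref{tm:product}.
\end{proof}

For $\hC^s(\kappa)$ we shall assume the following.
\begin{itemize}
\item[$(*)_\kappa$] Either there is no singular strong limit cardinal $\mu$
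with $\cf(\mu)=\omega$ and $\mu<\kappa\le2^\mu$, or there is no inner model
with a measurable cardinal.
\end{itemize}
The second alternative is used only through a theorem of Donder \cite{D}; see
\cite[Theorem 8.1]{U} for the formulation.

\begin{fact}\label{ft:donder}
Assume that there is no inner model with a measurable cardinal. If $\theta$ is
an infinite cardinal and $U$ is a uniform ultrafilter on a cardinal greater
than $\theta$, then $U$ is $(\omega,\theta)$-regular. That is, there are
$U_\delta\in U$, $\delta<\theta$, such that each point belongs to $U_\delta$
for only finitely many $\delta$.
\end{fact}

From this we derive a kind of $\Delta$-system lemma in which each petal holds
stationarily many of the given sets.

\begin{lemma}[Petal lemma]\label{lm:petal}
Assume that there is no inner model with a measurable cardinal. Let
$\theta=\cc^+$ and $2^\theta<\kappa$. Let $D\subs\kappa$ be stationary, and let
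$f_\gamma:\omega\to\lambda$ for $\gamma\in D$. Then there are $\alpha\in D$,
$r\subs\omega$ and pairwise disjoint sets $Y_\xi\subs\lambda$, $\xi<\theta$,
such that for every $\xi<\theta$ the set
$$\{\gamma\in D:f_\gamma\rest r=f_\alpha\rest r\text{ and }
f_\gamma[\omega\setm r]\subs Y_\xi\}$$
is stationary.
\end{lemma}

\begin{proof}
Put $\nu=2^\theta$. For a large regular $\chi$, take $M\prec H(\chi)$ of size
$\nu$ which contains the given objects, includes $\nu+1$, and is closed under
$\cc$-sequences. As $\nu<\kappa$, some $\alpha\in D$ lies in no non-stationary
set belonging to $M$. Let $r=\{l:f_\alpha(l)\in M\}$, and note that
$f_\alpha\rest r\in M$.

By an \emph{ideal on $D$} we mean here a family of subsets of $D$ closed under
subsets and under unions of $\nu$ members. Call a family
$\acal\subs\pcal(D)$ \emph{admissible} if $\acal\in M$ and
$\alpha\notin\bigcup(\acal\cap M)$. We need three observations.
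\begin{enumerate}
\item[(a)] A union of at most $\cc$ admissible families is admissible.
\item[(b)] The ideal generated by an admissible family $\acal$ is admissible.
Indeed, a member of it lying in $M$ is covered by a $\nu$-sequence from $\acal$
that lies in $M$, and all terms of this sequence are in $M$.
\item[(c)] If $J$ is an admissible ideal, $B\subs D$ and $\alpha\in B\in M$,
then the ideal $J|B=\{C\subs D:C\cap B\in J\}$ is admissible.
\end{enumerate}
Call $a\subs\omega$ \emph{$J$-spread} if there are pairwise disjoint
$Y_\xi\subs\lambda$, $\xi<\theta$, with
$\{\gamma\in D:f_\gamma[a]\subs Y_\xi\}\notin J$ for all $\xi$. Let $\ical$
consist of the sets which are $J$-spread for every admissible ideal $J$. It
suffices to prove $\omega\setm r\in\ical$. For then we apply (c) to the
non-stationary ideal on $D$ and
$B=\{\gamma\in D:f_\gamma\rest r=f_\alpha\rest r\}$.

\medskip\noindent\emph{Step 1. $\ical$ is closed under finite unions.}
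Clearly $\ical$ contains $\emptyset$ and is closed under subsets. Let
$a,b\in\ical$ and let $J$ be an admissible ideal. By (c) the family
$$\acal=\{B\subs D:b\text{ is not $(J|B)$-spread}\}$$
is admissible. By (b) and $a\in\ical$ there are disjoint $Y_\xi$, $\xi<\theta$,
with $\{\gamma:f_\gamma[a]\subs Y_\xi\}\notin\acal$. So for each $\xi$ there are
disjoint $Z_{\xi\eta}$, $\eta<\theta$, with
$$\{\gamma:f_\gamma[a]\subs Y_\xi\text{ and }f_\gamma[b]\subs Z_{\xi\eta}\}
\notin J.$$
Membership in the sets $Y_\xi$ and $Z_{\xi\eta}$ divides $\lambda$ into at most
$\nu$ non-empty \emph{cells}. Since $\nu^\omega=\nu$, for all $\xi,\eta$ there
is a countable family $\bcal_{\xi\eta}$ of cells, each contained in $Y_\xi$ or
in $Z_{\xi\eta}$, such that
$$\{\gamma:f_\gamma[a\cup b]\subs\textstyle\bigcup\bcal_{\xi\eta}\}\notin J.$$
Given fewer than $\theta$ cells, we can choose first $\xi$ and then $\eta$ so
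that neither $Y_\xi$ nor $Z_{\xi\eta}$ contains any of them. By recursion we
thus find $\theta$ pairwise disjoint families $\bcal_{\xi\eta}$. Their unions
show that $a\cup b$ is $J$-spread.

\medskip\noindent\emph{Step 2. $\omega\setm r\in\ical$.}
Otherwise, by Step 1, there is an ultrafilter $v$ on $\omega$, possibly
principal, which contains $\omega\setm r$ and is disjoint from $\ical$. Note
that $v\in M$. By (a) and (b) there is a single admissible ideal $J$ such that
no member of $v$ is $J$-spread. Consider the filter
$$\fcal=\bigl\{Y\subs\lambda:\{\gamma\in D:f_\gamma^{-1}[Y]\notin v\}\in J
\bigr\}\in M.$$
If $Y\in\fcal\cap M$, then $f_\alpha^{-1}[Y]\in v$ by admissibility. Since
$r\notin v$, this gives $Y\not\subs M$, and so $|Y|>\theta$. By elementarity
all members of $\fcal$ have size greater than $\theta$. Hence $\fcal$ extends
to an ultrafilter $U$ with no member of size at most $\theta$.

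Apply Fact \ref{ft:donder} to the restriction of $U$ to a member of least size,
obtaining sets $U_\delta\in U$, $\delta<\theta$. Define
$\varphi:\lambda\to\theta$ by
$\varphi(z)=\max(\{0\}\cup\{\delta:z\in U_\delta\})$. For $\delta<\theta$ the
set $\{z:\varphi(z)<\delta\}$ misses $U_\delta$, so it is not in $\fcal$. This
means that
$$\bigl\{\gamma:\{l:\varphi(f_\gamma(l))\ge\delta\}\in v\bigr\}\notin J.$$
As $\theta^\omega\le\nu$, there is $e_\delta:\omega\to\theta$ such that
$$\{\gamma:\varphi\circ f_\gamma=e_\delta\}\notin J\quad\text{and}\quad
a_\delta=\{l:e_\delta(l)\ge\delta\}\in v.$$
Since $\theta=\cc^+$, there is $a\in v$ with $a_\delta=a$ for cofinally many
$\delta$. For these $\delta$ the set $e_\delta[a]$ is a bounded subset of
$\theta\setm\delta$, so we can select $\theta$ of them for which the sets
$e_\delta[a]$ are pairwise disjoint. The preimages of these sets under
$\varphi$ show that $a$ is $J$-spread, a contradiction.
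\end{proof}

\begin{definition}
Given injections $f_\alpha:\omega\to\lambda$, the \emph{pattern} of
$s\in(\kappa)^k$ is
$$\pi(s)=\{\langle i,l,j,m\rangle:f_{s(i)}(l)=f_{s(j)}(m)\}.$$
\end{definition}

\begin{lemma}[Pattern lemma]\label{lm:pattern}
Assume $\kappa>\cc$ and $(*)_\kappa$. Let $f_\alpha:\omega\to\lambda$ be
injections, let $E$ and $\kcal$ be as in Lemma \ref{lm:delta} for their ranges,
and let $\ecal$ be a family of fewer than $\kappa$ subsets of $E$. Then there
is a stationary $S\subs E$ with the following property. If $s\in(S)^k$ and
$s(i)\in E_i\in\ecal$ for $i<k$, then there are stationary $D_i\subs E_i$ such
that $\pi(s')=\pi(s)$ for all $s'\in(D_0,\dots,D_{k-1})$.
\end{lemma}

\begin{proof}
We may enlarge $\ecal$. So assume that it is closed under finite intersections
and contains $E_h=\{\alpha\in E:h\subs f_\alpha\}$ for every partial function
$h$ on $\omega$ with $\ran h\in\kcal$. Given $s$ and the $E_i$, let $h_i$ be the
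part of $f_{s(i)}$ with values in $\bigcup_{j\ne i}X_{s(j)}$. We may always
replace $E_i$ by $E_i\cap E_{h_i}$. After that, $\pi(s')\supseteq\pi(s)$ for
all $s'\in(E_0,\dots,E_{k-1})$, and only the reverse inclusion has to be
arranged.

\medskip\noindent\emph{Case 1. $\kappa$ is $\omega$-inaccessible.}
Then $f_\alpha\cap(\omega\times\bigcup\kcal)$ is constant on a stationary
$E'\subs E$, and all members of $(E')^k$ have the same pattern. Obtain $S$ from
$E'$ by removing all $B\in\ecal$ for which $B\cap E'$ is non-stationary, and
take $D_i=E_i\cap E'$.

\medskip\noindent\emph{Case 2. $\theta^\omega<\kappa\le2^\theta$ for some
$\theta$.}
We use the idea of the Engelking--Kar\l owicz theorem \cite{EK}. Fix an
injection $\iota:\bigcup_\alpha X_\alpha\to2^\theta$. For countable
$u\subs\theta$ and $e:\omega\to2^u$ let
$$E_{u,e}=\{\alpha\in E:\iota(f_\alpha(l))\rest u=e(l)\text{ for all }l\}.$$
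There are fewer than $\kappa$ sets $B\cap E_{u,e}$ with $B\in\ecal$. Obtain $S$
by removing the non-stationary ones from $E$. Given $s$, choose a countable $u$
such that $z\mapsto\iota(z)\rest u$ is injective on $X_s$. Let
$D_i=E_i\cap E_{u,e_i}$, where $e_i$ is determined by $s(i)\in E_{u,e_i}$. For
$s'$ in the resulting box, $f_{s(i)}(l)\ne f_{s(j)}(m)$ implies
$e_i(l)\ne e_j(m)$, and hence $f_{s'(i)}(l)\ne f_{s'(j)}(m)$.

\medskip\noindent\emph{Case 3. Neither of the above.}
Let $\mu$ be least with $\mu^\omega\ge\kappa$. Then $\cc<\mu<\kappa$, and
$\cf(\mu)=\omega$ because $\kappa$ is regular. For infinite $\theta<\mu$ the
failure of Case 2 gives $(2^\theta)^\omega=2^\theta<\kappa$, whence
$2^\theta<\mu$. So $\mu$ is a singular strong limit with
$\mu<\kappa\le2^\mu$. By $(*)_\kappa$ there is no inner model with a measurable
cardinal. Also $2^{\cc^+}<\kappa$.

Call $\alpha\in B$ \emph{good for $B$} if the conclusion of Lemma
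\ref{lm:petal} holds for $D=B$ and this $\alpha$. For $B\in\ecal$, the elements
of $B$ which are not good for $B$ form a non-stationary set, since otherwise we
could apply Lemma \ref{lm:petal} to that set. Obtain $S$ by removing all these
sets from $E$.

Given $s$ and the $E_i$, let $r_i$ and $\langle Y^i_\xi:\xi<\cc^+\rangle$
witness that $s(i)$ is good for $E_i$. The sets $Y^i_\xi$ divide $\lambda$ into
at most $2^{\cc^+}$ cells. We choose $D_i$ and a countable family $\bcal_i$ of
cells by recursion on $i<k$. First take $\xi$ such that $Y^i_\xi$ misses $X_s$
and all cells in $\bigcup_{j<i}\bcal_j$. There are fewer than $\kappa$
countable families of cells. So there are a stationary $D_i\subs E_i$ and a
countable family $\bcal_i$ of cells contained in $Y^i_\xi$ such that
$$f_\gamma\rest r_i=f_{s(i)}\rest r_i\quad\text{and}\quad
f_\gamma[\omega\setm r_i]\subs\textstyle\bigcup\bcal_i
\qquad\text{for all }\gamma\in D_i.$$
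The sets $X_s,\bigcup\bcal_0,\dots,\bigcup\bcal_{k-1}$ are pairwise disjoint.
Thus if $s'$ is in the box, $i\ne j$ and $f_{s'(i)}(l)=f_{s'(j)}(m)$, then
$l\in r_i$ and $m\in r_j$, and so $f_{s(i)}(l)=f_{s(j)}(m)$.
\end{proof}

The next proof follows the proof of $F^s(\kappa)$ in \cite{JSS} in its use of
automorphisms and of \eqref{eq:meet}. The single kernel is replaced by the
family $\kcal$.

\begin{theorem}\label{tm:IP}
If $\kappa>\cc$ and $(*)_\kappa$ holds, then $\coh\lambda$ forces
$\IP(\kappa,\kappa)$.
\end{theorem}

\begin{proof}
If $\lambda=\omega$, then $\kappa>\cc$ in the extension and the statement is
trivial. So let $\lambda>\omega$. As before, it suffices, given names for the
$x_\alpha$ and for a definition of $g$, to find one condition forcing
\ref{df:IP}(1) or \ref{df:IP}(2).

Let $\dot u_\alpha$ be a nice name for a real coding $x_\alpha$ together with
the definition of $g$, including its parameter. Choose injections
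$f_\alpha:\omega\to\lambda$ such that $\dot u_\alpha$ is a
$\coh{X_\alpha}$-name. Take $E$ and $\kcal$ from Lemma \ref{lm:delta}. As
$\kappa>\cc$, we may shrink $E$ so that, for $\alpha\in E$, each
$\dot u_\alpha$ is the image under $f_\alpha$ of one and the same
$\coh\omega$-name.

For $s\in(E)^k$, $k>0$, let $\dot v_s$ name $g(x_s)$, or $\emptyset$ if $x_s$
is not injective. This real is defined from $u_{s(0)},\dots,u_{s(k-1)}$ by a
formula independent of $s$. In particular $v_s\in V[G\rest X_s]$. For $i<k$ and
$a\subs\omega$ put $X(s,i,a)=X_s\setm f_{s(i)}[\omega\setm a]$. When
$p(s,\sigma)$ is a condition, put
$$\Phi(s,\sigma,i)=\{a\subs\omega:
p(s,\sigma)\Vdash\dot v_s\notin V[G\rest X(s,i,a)]\}.$$
If $\pi(s)=\pi(s')$, then $f_{s(j)}(l)\mapsto f_{s'(j)}(l)$ is a bijection from
$X_s$ onto $X_{s'}$. It extends to a permutation of $\lambda$, which takes
$\dot u_{s(j)}$, $p(s,\sigma)$ and $X(s,i,a)$ to the corresponding objects for
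$s'$. Hence $\Phi(s,\sigma,i)$ depends only on $\pi(s)$, $\sigma$ and $i$, and
there are at most $\cc$ such sets $\Phi$.

Let $I_\alpha=\{a\subs\omega:f_\alpha[a]\in\kcal\}$. Let $\ecal$ consist of $E$
and the sets $\{\alpha\in E:I_\alpha\subs\Phi\}$ for all $\Phi$ as above. Take
$S$ from Lemma \ref{lm:pattern}. All of this takes place in $V$.

Let $G$ be generic. The models $V[G\rest Y]$, $Y\in\kcal$, together contain
fewer than $\kappa$ reals. If they contain $v_s$ for all tuples $s$ from $S$,
then \ref{df:IP}(1) holds and we are done. Otherwise fix $s\in(S)^k$ such that
$v_s$ lies in none of them. We claim that for some $i<k$,
\begin{equation}\label{eq:new}
v_s\notin V[G\rest X(s,i,a)]\quad\text{for all }a\in I_{s(i)}.
\end{equation}
If not, choose a counterexample $a_i$ for each $i$. By \eqref{eq:meet} we get
$v_s\in V[G\rest Y]$ for $Y=\bigcap_iX(s,i,a_i)$. But
$Y\subs\bigcup_if_{s(i)}[a_i]\in\kcal$, a contradiction.

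Statement \eqref{eq:new} is forced by a condition in $\coh{X_s}$, say by
$p(s,\sigma)$. So $I_{s(i)}\subs\Phi$, where $\Phi=\Phi(s,\sigma,i)$. By the
choice of $S$ there are in $V$ stationary sets $D_0,\dots,D_{k-1}\subs E$ such
that the pattern equals $\pi(s)$ throughout their box, and
$I_\alpha\subs\Phi$ for all $\alpha\in D_i$. We may take them pairwise
disjoint. By Lemma \ref{lm:box} some condition forces that all the sets
$D_j'$ are stationary. We show that it forces \ref{df:IP}(2).

Let $G$ now be a generic filter containing that condition, and let
$s',s''\in(D_0',\dots,D_{k-1}')$ differ in every coordinate. Their ranges are
disjoint, so
$$a=f_{s'(i)}^{-1}[X_{s''}]\in I_{s'(i)}\subs\Phi=\Phi(s',\sigma,i).$$
Since $p(s',\sigma)\in G$ and $X_{s'}\cap X_{s''}\subs X(s',i,a)$, it follows
that $v_{s'}\notin V[G\rest(X_{s'}\cap X_{s''})]$. By \eqref{eq:meet} we
conclude that $v_{s'}\ne v_{s''}$.
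\end{proof}

\begin{theorem}\label{tm:hat}
If $(*)_\kappa$ holds, then for every $\lambda$,
$$V^{\coh\lambda}\models\hC^s(\kappa)\quad\text{if and only if}\quad
V\models\hC^s(\kappa).$$
The same is true of $\hC(\kappa)$.
\end{theorem}

\begin{proof}
For $\kappa\le\cc$, where $(*)_\kappa$ is automatic, use Lemmas \ref{lm:down}
and \ref{lm:up}. For $\kappa>\cc$ both sides are true, by Theorem \ref{tm:IP}
and Fact \ref{ft:BF}.
\end{proof}

The assumption $(*)_\kappa$ cannot be dropped. The proof of Lemma
\ref{lm:petal} suggests looking at a model with a non-regular ultrafilter on a
singular cardinal, and the classical one is Prikry's \cite{P}.

\begin{theorem}\label{tm:prikry}
Let $\mu$ be measurable in $V_0$ with $2^\mu=\mu^+=\kappa$, and let $V$ be a
Prikry extension of $V_0$ by a normal measure $U$ on $\mu$. Then
$\hC^s(\kappa)$ holds in $V$, but $\hC(\kappa)$ fails in $V^{\coh\lambda}$ for
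every $\lambda\ge\mu$.
\end{theorem}

\begin{proof}
In $V$ we have $\cc<\mu$ and $\kappa=\mu^+$, so $\hC^s(\kappa)$ holds. Let
$\langle\mu_n:n<\omega\rangle$ be the Prikry sequence.

We claim that for every $Y\subs\mu$ in $V$ there is $A\in U$ such that, for all
large $n$, the set $A\cap(\mu_n,\mu_{n+1})$ is either contained in $Y$ or
disjoint from $Y$. To see this, work in $V_0$ with a name $\dot Y$ and a
condition $\langle t_0,A^*\rangle$. For a non-empty stem $t$ and
$\max t<\xi<\mu$, the Prikry property gives $B_{t,\xi}\in U$ such that
$\langle t,B_{t,\xi}\rangle$ decides $\xi\in\dot Y$. For each $t$ the decision
is the same for all $\xi$ in some $B_t\in U$. By normality there is $A\in U$,
$A\subs A^*$, such that every $\zeta\in A$ lies in $B_t$ whenever
$\max t<\zeta$, and in $B_{t,\xi}$ whenever $\max t<\xi<\zeta$. Suppose that
$\langle t_0,A\rangle$ is in the generic filter. Let $n\ge|t_0|$,
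$t=\langle\mu_0,\dots,\mu_n\rangle$ and $\xi\in A\cap(\mu_n,\mu_{n+1})$. All
$\mu_j$ with $j>n$ lie in $B_{t,\xi}$, so $\langle t,B_{t,\xi}\rangle$ is in the
generic filter. As $\xi\in B_t$, the truth of $\xi\in Y$ depends only on $t$.
The claim follows by density.

Let $\acc(A)$ be the set of limit points of $A$ below $\mu$. In $V_0$ write
$U=\{B_\beta:\beta<\kappa\}$. Using diagonal intersections, choose
$A_\alpha\in U$ for $\alpha<\kappa$ such that
$A_\alpha\setm(B_\beta\cap\acc(A_\beta))$ is bounded in $\mu$ whenever
$\beta<\alpha$. In $V$ put
$$f_\alpha(n)=\min(A_\alpha\setm(\mu_n+1)).$$
If $\beta<\alpha$, then for all large $n$ we have
$f_\alpha(n)\in\acc(A_\beta)$ and $\mu_{n+1}\in\acc(A_\alpha)$, and therefore
$\mu_n<f_\beta(n)<f_\alpha(n)<\mu_{n+1}$. So the relations
$$R_m=\{\langle\alpha,\beta\rangle\in(\kappa)^2:
f_\alpha[\omega\setm m]\cap f_\beta[\omega\setm m]=\emptyset\},
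\qquad m<\omega,$$
cover $(\kappa)^2$, and they have no cofinal free set.

Suppose that in $V$ some $R_m$ contains $(D_0,D_1)$, where $D_0$ and $D_1$ are
disjoint and cofinal. Let $Y=\bigcup_{\alpha\in D_0}f_\alpha[\omega\setm m]$.
Then $f_\alpha^{-1}[Y]$ is cofinite for $\alpha\in D_0$ and finite for
$\alpha\in D_1$. However, if $B_\beta$ is the set given by the claim for $Y$,
then the sets $f_\alpha^{-1}[Y]$, $\alpha>\beta$, are all equal modulo finite.
This contradiction shows that $\{R_m:m<\omega\}$ is not tame in $V$, in the
cofinal sense.

By Lemma \ref{lm:down}, with $\theta=\mu$, this family is not tame in
$V^{\coh\lambda}$ either. In that model there are distinct reals $\rho_\xi$,
$\xi<\mu$. Through the points
$x_\alpha=\langle\rho_{f_\alpha(n)}:n<\omega\rangle$, each $R_m$ is induced by
a $G_\delta$ set, being a countable conjunction of inequalities. So
$\hC(\kappa)$ fails by Lemma \ref{lm:top}.
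\end{proof}

Since GCH is consistent with a measurable cardinal if a measurable cardinal is
consistent, Theorems \ref{tm:hat} and \ref{tm:prikry} give the following.

\begin{corollary}
The statement ``for some regular $\kappa>\omega$ and some $\lambda$, the
principle $\hC^s(\kappa)$ holds but $\coh\lambda$ forces it to fail'' is
equiconsistent with the existence of a measurable cardinal.\qed
\end{corollary}

It remains to consider $F^s(\kappa)$. If $\kappa>\lambda^\omega$, it holds
trivially in $V^{\coh\lambda}$.

\begin{theorem}\label{tm:F}
If $\cc<\kappa\le\lambda^\omega$, then the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa$ is $\omega$-inaccessible in $V$;
\item[(b)] $V^{\coh\lambda}\models F^s(\kappa)$;
\item[(c)] $V^{\coh\lambda}\models F(\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) is \cite[Theorem 3.10]{JSS}, and (b) clearly implies (c).
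If (a) fails, choose in $V$ an infinite $\mu<\kappa$ and distinct
$f_\alpha:\omega\to\mu$ for $\alpha<\kappa$. A countable subset of $\mu$ in the
extension is covered by a countable set from $V$, so it contains the ranges of
at most $\cc^V<\kappa$ of the $f_\alpha$. The continuum of the extension is
$(\lambda^\omega)^V\ge\kappa$. Hence (c) fails by Lemma \ref{lm:notF}.
\end{proof}

\section{Applications}\label{sc:applications}

We first complete the comparison of $C^s(\kappa)$ and $\hC^s(\kappa)$. By
Theorem \ref{tm:main}, the Cohen extensions in Theorem \ref{tm:prikry} satisfy
$C^s(\kappa)$ but not $\hC(\kappa)$. Because Theorem \ref{tm:product} allows
non-isomorphic factors, we can obtain such a model for $\kappa=\omega_2$, and
from ZFC alone. First we prepare the ground model.

\begin{lemma}\label{lm:prepare}
It is consistent with CH that there are partial functions $g_\alpha$ from
$\omega_1$ to $2$, for $\alpha<\omega_2$, such that the relation
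$$R=\{\langle\alpha,\beta\rangle\in(\omega_2)^2:
g_\alpha\cup g_\beta\text{ is a function}\}$$
has no cofinal free set and contains no cofinal box.
\end{lemma}

\begin{proof}
Start from CH. A condition $p$ consists of a countable $F^p\subs\omega_2$, an
ordinal $\delta^p<\omega_1$, partial functions $g^p_\alpha$ from $\delta^p$ to
$2$ for $\alpha\in F^p$, and a set $K^p\subs[F^p]^2$ such that
$g^p_\alpha\cup g^p_\beta$ is a function whenever $\{\alpha,\beta\}\in K^p$.
Let $q\le p$ if $F^q\supseteq F^p$, $\delta^q\ge\delta^p$, $K^q\supseteq K^p$
and $g^q_\alpha\rest\delta^p=g^p_\alpha$ for $\alpha\in F^p$. This poset is
$\sigma$-closed.

Call $p$ and $q$ isomorphic if $\delta^p=\delta^q$ and there is a bijection
$\psi:F^p\to F^q$, fixing $F^p\cap F^q$ pointwise, with
$g^q_{\psi(\alpha)}=g^p_\alpha$ for all $\alpha\in F^p$. The componentwise
union of two isomorphic conditions extends both. By CH and the $\Delta$-system
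theorem the poset is $\omega_2$-c.c. So it preserves cardinals and CH. Let
$g_\alpha$ be the union of the $g^p_\alpha$ over the generic filter.

Let $p$ force that $\dot D_0$ and $\dot D_1$ are cofinal. For $\zeta<\omega_2$
choose $p_\zeta\le p$ and $\alpha_\zeta,\beta_\zeta\in F^{p_\zeta}\setm\zeta$
such that $p_\zeta$ forces $\alpha_\zeta\in\dot D_0$ and
$\beta_\zeta\in\dot D_1$. By CH and the $\Delta$-system theorem there are
$\zeta\ne\eta$ such that $p_\zeta$ and $p_\eta$ are isomorphic by a map sending
$\alpha_\zeta$ to $\alpha_\eta$, and none of
$\alpha_\zeta,\alpha_\eta,\beta_\eta$ lies in $F^{p_\zeta}\cap F^{p_\eta}$. Let
$q$ be the union of $p_\zeta$ and $p_\eta$.

As $g^q_{\alpha_\zeta}=g^q_{\alpha_\eta}$, we may add
$\{\alpha_\zeta,\alpha_\eta\}$ to $K^q$. This forces that $\dot D_0$ is not
free. Alternatively, as $\{\alpha_\zeta,\beta_\eta\}\notin K^q$, we may replace
$\delta=\delta^q$ by $\delta+1$, set $g_{\alpha_\zeta}(\delta)=0$ and
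$g_{\beta_\eta}(\delta)=1$, and leave the other functions undefined at
$\delta$. This forces $(\dot D_0,\dot D_1)\not\subs R$.
\end{proof}

\begin{theorem}\label{tm:separate}
If ZFC is consistent, then so is
$\mathrm{ZFC}+C^s(\omega_2)+\neg\hC(\omega_2)$.
\end{theorem}

\begin{proof}
Work in the model of Lemma \ref{lm:prepare}. Let $\{Z_\xi:\xi<\omega_1\}$ be an
independent family on $\omega$, and put $Z_\xi^0=Z_\xi$ and
$Z_\xi^1=\omega\setm Z_\xi$. Let $\fcal_\alpha$ be the filter generated by the
cofinite sets and the sets $Z_\xi^{g_\alpha(\xi)}$, $\xi\in\dom g_\alpha$. Let
$Q_\alpha$ be the Mathias forcing of $\fcal_\alpha$. Its conditions are pairs
$\langle a,B\rangle\in[\omega]^{<\omega}\times\fcal_\alpha$, and
$\langle a',B'\rangle\le\langle a,B\rangle$ if $a\subs a'\subs a\cup B$ and
$B'\subs B$. It is $\sigma$-centered and has size at most $\omega_1$.

The finite support product $P$ of the $Q_\alpha$, $\alpha<\omega_2$, is c.c.c.
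By CH and Theorem \ref{tm:product} it forces $C^s(\omega_2)$.

Let $A_\alpha\subs\omega$ be the set added by $Q_\alpha$. It is almost contained
in every member of $\fcal_\alpha$. Let $\alpha\ne\beta$. If
$\langle\alpha,\beta\rangle\notin R$, then $\fcal_\alpha$ and $\fcal_\beta$ have
disjoint members, so $A_\alpha\cap A_\beta$ is finite. If
$\langle\alpha,\beta\rangle\in R$, then by independence every member of
$\fcal_\alpha$ meets every member of $\fcal_\beta$ in an infinite set, so
$A_\alpha\cap A_\beta$ is infinite by density. Thus $R$ is the relation
$\{s:|A(s,\langle0,0\rangle)|=\omega\}$ for the matrix $A(\alpha,n)=A_\alpha$.
Since $\omega_2\le2^{\omega_1}$, the poset $P$ is a union of $\omega_1$
centered sets. By Lemma \ref{lm:down} the family $\{R\}$ is not tame in the
extension, in the cofinal sense. So $\hC(\omega_2)$ fails there.
\end{proof}

Fuchino \cite[Problem 5.16]{F} asked whether the homogeneity principle, or the
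injectivity principle, at $\aleph_{\omega+1}$ is consistent with
$\cc>\aleph_\omega$. For these principles in the form given in \cite{BF} we
obtain the following answer.

\begin{corollary}
After adding any number of Cohen reals to $L$, both $\IP(\kappa,\kappa)$ and
$\HP(\kappa)$ hold for all regular $\kappa\ge\omega_2$. In particular,
$\IP(\aleph_{\omega+1},\aleph_{\omega+1})$ and $\HP(\aleph_{\omega+1})$ are
consistent with $\cc>\aleph_\omega$. On the other hand,
$\IP(\aleph_{\omega+1},\omega_1)$ is false whenever $\cc>\aleph_\omega$.
\end{corollary}

\begin{proof}
In $L$ we have CH and no inner model with a measurable cardinal. Apply Theorem
\ref{tm:IP}, Theorem \ref{tm:notF} and Fact \ref{ft:BF}.
\end{proof}

Finally, the consequences of $C^s(\kappa)$ found in \cite[Section 4]{JSS} hold
in all the models of Theorem \ref{tm:product}. We record two of them.

\begin{corollary}
Assume CH, and force with a c.c.c.\ finite support product of any number of
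posets of size at most $\omega_1$. Then the following hold in the extension for
every regular $\kappa\ge\omega_2$.
\begin{enumerate}
\item[(a)] Every almost disjoint family of $\kappa$ subsets of $\omega$ has two
subfamilies of size $\kappa$ whose unions are almost disjoint.
\item[(b)] In a separable, first countable Hausdorff space with $\kappa$ points
there is always a pair of disjoint open sets of size $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{tm:product} with $\theta=\omega_1$ gives $C^s(\kappa)$, and both
statements are derived from $C(\kappa)$ in \cite[Section 4]{JSS}.
\end{proof}

\end{document}
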